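\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vq}{\widetilde{V}_q}
\newcommand{\Cq}{\widetilde{C}_q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal boxes and Brunn--Minkowski inequalities for concave means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two convex bodies with enough common reflection symmetries can be
compared with a random pair of boxes of the same volumes. Every concave mean of
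the bodies, such as the Minkowski sum, the intersection, or an $L_p$-sum with
$p\le1$ of either sign, has volume at least the expected volume of that mean of
the boxes. The class contains all unconditional bodies, and all origin-symmetric
bodies with $n-2$ orthogonal reflection symmetries.

For the $q$-th dual quermassintegrals with $0<q\le n$, we deduce in this class a
sharp inequality of Rogers--Shephard type, a harmonic Brunn--Minkowski inequality
that implies the logarithmic one, Dar's conjectured inequality, and Gage's
inequality in every dimension. The case of arbitrary origin-symmetric bodies is
left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$. All convex bodies in this paper contain the origin in their
interiors. We write $h_K$, $S_K$ and $|K|$ for the support function, the surface
area measure and the volume of $K\subset\R^n$, and $B$ for the Euclidean unit
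ball. By a \emph{mean} we understand a concave, one-homogeneous function
$M:(0,\infty)^2\to(0,\infty)$; no normalization is imposed. Set
\[
M(K,L)=\{x\in\R^n:\ \ip{x}{u}\le M(h_K(u),h_L(u))\quad\forall u\in\Sn\}.
\]
The means $a+b$ and $\min\{a,b\}$ give $K+L$ and $K\cap L$. The mean
$a^{1-\lambda}b^\lambda$ gives the $L_0$-sum, and $ab/(a+b)$ gives the
$L_{-1}$-sum, denoted by $K+_{-1}L$.

Let $G$ be a finite reflection group whose fixed subspace $E$ has dimension at
most two, and let $P_E$ be the orthogonal projection onto $E$. A convex body is
\emph{admissible} if it is invariant under $G$ and under $x\mapsto x-2P_Ex$.
Bodies in the same statement are admissible for the same $G$. This covers:
\begin{itemize}
\item unconditional bodies, and more generally bodies invariant under a finite
reflection group with no nonzero fixed vector;
\item origin-symmetric bodies invariant under the reflections in $n-2$ mutually
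orthogonal hyperplanes, hence all origin-symmetric bodies in the plane.
\end{itemize}
Our main result is the following comparison theorem.

\begin{theorem}\label{thm:boxes}
Let $K,L\subset\R^n$ be admissible. There is a random vector
$(r_1,\dots,r_n)\in(0,\infty)^n$ with $r_1\cdots r_n=|L|/|K|$ such that, for
every mean $M$,
\begin{equation}\label{eq:boxes}
|M(K,L)|\ge |K|\;\mathbb{E}\prod_{i=1}^nM(1,r_i).
\end{equation}
\end{theorem}

The product $|K|\prod_iM(1,r_i)$ is the volume of the $M$-mean of a centered cube
of volume $|K|$ and the box obtained by stretching its edges by the factors $r_i$.
This box has volume $|L|$. The essential point is that one random vector serves
all means. We can therefore compare different means of $K$ and $L$ with one
another, even when some of them are small.

For $q>0$, the $q$-th dual quermassintegral is
\[
\Vq(K)=\frac qn\int_K|x|^{q-n}\,dx .
\]
Sadovsky and Zhang \cite{SZ25} proved that $\Vq^{1/q}$ is concave on
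origin-symmetric bodies for $0<q<n$, and Hu \cite{Hu26} completed the range
$n<q\le n+2$. Hu and Ivaki \cite[Thm.~1.3]{HI26} proved the
$L_0$-Brunn--Minkowski inequality for $\Vq$, $0<q<n$, in the unconditional class.
Their inequality is the next theorem applied to the single mean
$a^{1-\lambda}b^\lambda$.

\begin{theorem}\label{thm:dual}
Let $0<q\le n$ and $\lambda\in[0,1]$. Let $(M_\theta)$ be a measurable family of
means on a probability space $(\Theta,\pi)$, with $\log M_\theta(1,1)$ integrable,
such that
\begin{equation}\label{eq:scalar}
\int_\Theta\log M_\theta(a,b)\,d\pi=(1-\lambda)\log a+\lambda\log b
\quad\text{for all }a,b>0.
\end{equation}
Then, for admissible $K,L$,
\[
\int_\Theta\log\Vq(M_\theta(K,L))\,d\pi\ge(1-\lambda)\log\Vq(K)+\lambda\log\Vq(L).
\]
For $q=n$ it suffices to have ``$\ge$'' in \eqref{eq:scalar}.
\end{theorem}

We single out three consequences.

\begin{theorem}\label{thm:three}
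Let $0<q\le n$ and let $K,L$ be admissible. Then
\begin{gather}
\Vq(K+L)\,\exp\left(\int_0^\infty\log\Vq(K\cap tL)\,\frac{dt}{(1+t)^2}\right)
\ge\Vq(K)\Vq(L),\label{eq:RS}\\
\Vq(K+L)\,\Vq(K+_{-1}L)\ge\Vq(K)\Vq(L),\label{eq:harmonic}\\
\Vq(K+L)^{\frac1q}\ge\Vq(K\cap L)^{\frac1q}
+\left(\frac{\Vq(K)\Vq(L)}{\Vq(K\cap L)}\right)^{\frac1q}.\label{eq:Dar}
\end{gather}
All three are equalities when $K$ and $L$ are dilates. For $q=n$, \eqref{eq:RS}
and \eqref{eq:harmonic} are equalities for every pair of centered coordinate boxes.
\end{theorem}

The classical inequality $|K+L|\,|K\cap L|\ge|K|\,|L|$ for origin-symmetric
bodies, which goes back to Rogers and Shephard \cite{RS58}, loses a factor $2^n$
at $K=L$. Inequalities \eqref{eq:RS} and \eqref{eq:harmonic} are versions of it
with no such loss. Inequality \eqref{eq:harmonic} also implies the
$L_0$-Brunn--Minkowski inequality; see Remark~\ref{rem:AH}.

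For $q=n$, \eqref{eq:Dar} gives Dar's conjecture \cite{Dar99} for admissible
bodies. The conjecture is stated with $\max_z|K\cap(L+z)|$ in place of
$|K\cap L|$, and this only decreases the right-hand side. Dar proved it for
unconditional bodies, and Xi and Leng \cite{XL16} proved it in the plane. For
$q<n$, \eqref{eq:Dar} sharpens the inequality of \cite{SZ25} in the admissible
class.

Our last result concerns the dual curvature measures $\Cq(K,\cdot)$ of
\cite{HLYZ16}.

\begin{theorem}\label{thm:Gage}
Let $0<q\le n$ and let $K,L$ be admissible. Then
\begin{equation}\label{eq:Gage-q}
\frac1{\Vq(K)}\int_{\Sn}\frac{h_K}{h_L}\,d\Cq(K,\cdot)\le
\frac1{\Vq(L)}\int_{\Sn}\frac{h_K}{h_L}\,d\Cq(L,\cdot).
\end{equation}
In particular,
\begin{equation}\label{eq:Gage}
\int_{\Sn}\frac{h_K^2}{h_L}\,dS_K\le\frac{|K|}{|L|}\int_{\Sn}h_K\,dS_L.
\end{equation}
\end{theorem}

For $n=2$ and $L=B$, \eqref{eq:Gage} is the inequality behind Gage's work on curve
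shortening \cite{Gag83}. For $n=2$ and general $L$, it is the main step in the
proof of the planar log-Brunn--Minkowski inequality \cite{BLYZ12}. We know of no
earlier version for $n\ge3$. As in the plane, it yields a monotone isoperimetric
ratio, here for the anisotropic Gauss curvature flow
(Corollary~\ref{cor:flow}).

We now describe the closest earlier work. The log-Brunn--Minkowski inequality for
admissible bodies is known. See \cite{BL95,Sar15} for unconditional bodies,
\cite{BK22} for reflection groups, and \cite{Lu26} for $n-2$ orthogonal
reflections. It has recently been proved for all origin-symmetric bodies
\cite{OAI26}, and for bodies with centroid at the origin \cite{LSX26}. It bounds
one mean at a time, and the concavity that it expresses does not by itself imply
\eqref{eq:harmonic}; see Remark~\ref{rem:formal}.

The tools in our proof are classical. Coordinatewise means occur in
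\cite{Uhr94,BL95,Sar15}, the reduction to a Weyl chamber in \cite{BK22}, and the
triangular map in \cite{Kno57}. The planar use of Bonnesen's inequality and of the
roots of the Steiner polynomial follows \cite{Gag83,GO99,BLYZ12,XL16}. Integration
over a scale parameter is used in a similar way in \cite{LLS26}. What is new is the
simultaneous estimate \eqref{eq:boxes} and the inequalities drawn from it.

Our aim was to prove these inequalities for all origin-symmetric bodies, and we
fall short of it: for $n\ge3$ the reflections are essential to our argument. In the
last section we show that \eqref{eq:RS} is the only step missing for Dar's
conjecture in the origin-symmetric class.

\section{Background}

A positive concave function on a half-line $(0,\infty)$ is nondecreasing. Hence
every mean is nondecreasing in each variable, and
\begin{equation}\label{eq:bounds}
M(1,1)\min\{a,b\}\le M(a,b)\le M(1,1)\max\{a,b\}.
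\end{equation}
We put $M(0,0)=0$. By concavity and homogeneity,
\begin{equation}\label{eq:super}
M(a,b)+M(a',b')\le M(a+a',b+b').
\end{equation}

\begin{lemma}\label{lem:change}
Let $I\subset(0,\infty)$ be an open interval, and let $T:I\to(0,\infty)$ be $C^1$
with $T'>0$. For every mean $M$ and every Borel function $F\ge0$,
\[
\int_0^\infty F\ge\int_IF\big(M(s,T(s))\big)\,M(1,T'(s))\,ds.
\]
\end{lemma}

\begin{proof}
The function $\phi(s)=M(s,T(s))$ is locally Lipschitz. By \eqref{eq:super}, for
$\delta>0$,
\[
\phi(s+\delta)-\phi(s)\ge M\big(\delta,T(s+\delta)-T(s)\big)>0.
\]
Thus $\phi$ is increasing and $\phi'\ge M(1,T')$ almost everywhere. Now change
variables.
\end{proof}

\begin{lemma}\label{lem:Holder}
Let $X_\theta(s)>0$ be jointly measurable on $\Theta\times\Omega$, where
$(\Omega,\mu)$ is $\sigma$-finite. Suppose $\int_\Omega X_\theta\,d\mu\le c_\theta$,
with $\log c_\theta$ and each $\theta\mapsto\log X_\theta(s)$ integrable with
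respect to $\pi$. Then
\[
\exp\int_\Theta\log c_\theta\,d\pi\ge
\int_\Omega\exp\left(\int_\Theta\log X_\theta\,d\pi\right)d\mu.
\]
\end{lemma}

\begin{proof}
By the theorems of Tonelli and Jensen,
\[
1\ge\int_\Omega\int_\Theta\frac{X_\theta}{c_\theta}\,d\pi\,d\mu
\ge\int_\Omega\exp\left(\int_\Theta\log\frac{X_\theta}{c_\theta}\,d\pi\right)d\mu.
\qedhere
\]
\end{proof}

If $\dim E=1$, then $x\mapsto x-2P_Ex$ is a reflection commuting with $G$, and we
add it to $G$. We may therefore assume that $d=\dim E\in\{0,2\}$. Put $m=n-d$.

We use two standard facts about reflection groups; see \cite[Ch.~1]{Hum90}. First,
$G$ has a fundamental domain in $E^\perp$ of the form
\[
C=\{\omega(s):s\in[0,\infty)^m\},\qquad \omega(s)=\sum_{i=1}^ms_i\omega_i,
\]
where $\omega_1,\dots,\omega_m$ is a basis of $E^\perp$. Second,
\begin{equation}\label{eq:chamber}
\ip{x}{\gamma y}\le\ip xy\quad\text{for all }x,y\in C,\ \gamma\in G.
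\end{equation}
The average of $\gamma y$ over $G$ is zero, so \eqref{eq:chamber} also gives
$\ip xy\ge0$ for $x,y\in C$.

The ball $B$ is admissible. Dilates, intersections and means of admissible bodies
are admissible.

\section{Comparison with boxes}

\subsection{Planar bodies}
In the plane the random vector can be taken to be constant.

\begin{lemma}\label{lem:plane}
Let $K,L\subset\R^2$ be origin-symmetric convex bodies with mixed area $V(K,L)$.
The polynomial $|K|r^2-2V(K,L)r+|L|$ has positive roots $\rho_1\le\rho_2$. They
satisfy $\rho_1\rho_2=|L|/|K|$ and, for every mean $M$,
\[
|M(K,L)|\ge|K|\,M(1,\rho_1)M(1,\rho_2).
\]
\end{lemma}

\begin{proof}
We first recall the proof of Bonnesen's inequality. Fix a unit vector $u$. For
$t\in[-1,1]$, let $c_K(t)$ be the length of $K\cap\{\ip xu=t\,h_K(u)\}$. Then
$c_{K+L}\ge c_K+c_L$. By symmetry, $|K|=h_K(u)\int_{-1}^1c_K$, and likewise for $L$
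and $K+L$. Hence
\[
\frac{|K+L|}{h_K(u)+h_L(u)}\ge\frac{|K|}{h_K(u)}+\frac{|L|}{h_L(u)}.
\]
Since $|K+L|=|K|+2V(K,L)+|L|$, this says that the polynomial is nonpositive at
$r=h_L(u)/h_K(u)$. Its roots are therefore real and positive, and
\[
\rho_1\le\frac{h_L}{h_K}\le\rho_2,\qquad
|aK+bL|=|K|(a+b\rho_1)(a+b\rho_2)\quad\text{for }a,b\ge0.
\]

If $\rho_1=\rho_2$, then $L=\rho_1K$ and the claim is an equality. Otherwise, let
$a+br$ be the affine function that agrees with $M(1,r)$ at $\rho_1$ and $\rho_2$.
We have $b\ge0$ because $M(1,r)$ is nondecreasing. We have $a\ge0$ because
$M(1,r)/r=M(1/r,1)$ is nonincreasing. By concavity, $a+br\le M(1,r)$ on
$[\rho_1,\rho_2]$. Thus $ah_K+bh_L\le M(h_K,h_L)$, that is, $aK+bL\subset M(K,L)$.
Taking areas proves the lemma.
\end{proof}

\subsection{Sections over a chamber}
For an admissible body $K$ and $s\in(0,\infty)^m$, set
\[
K_s=\{y\in E:\ y+\omega(s)\in K\},\qquad
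\Omega_K=\{s\in(0,\infty)^m:\ \omega(s)\in\operatorname{int}K\}.
\]
Each nonempty $K_s$ is origin-symmetric. In particular, it contains the origin, so
$K_s=\emptyset$ unless $\omega(s)\in K$. For $s\in\Omega_K$, the set $K_s$ is a
convex body in $E$. Write $|\cdot|_d$ for volume in $E$, a point having volume one
when $d=0$. By $G$-invariance, there is a constant $\kappa>0$, independent of $K$,
such that
\begin{equation}\label{eq:Fubini}
|K|=\kappa\int_{\Omega_K}|K_s|_d\,ds=\kappa\int_{(0,\infty)^m}|K_s|_d\,ds.
\end{equation}
For $s,t\in(0,\infty)^m$, let $M(s,t)$ denote the vector with entries $M(s_i,t_i)$.

\begin{lemma}\label{lem:slices}
If $s\in\Omega_K$ and $t\in\Omega_L$, then
$M(K_s,L_t)\subset M(K,L)_{M(s,t)}$, where the mean on the left is formed in $E$.
\end{lemma}

\begin{proof}
Let $y\in M(K_s,L_t)$ and $z=\omega(M(s,t))\in C$. Write $u\in\Sn$ as $u=u'+u''$,
with $u'\in E$ and $u''\in E^\perp$.

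Suppose first that $u''\in C$. Then $\ip{\omega_i}{u''}\ge0$ for all $i$. By
homogeneity, \eqref{eq:super} and monotonicity,
\begin{align*}
\ip{y+z}{u}
&\le M\big(h_{K_s}(u'),h_{L_t}(u')\big)+\sum_{i=1}^mM(s_i,t_i)\ip{\omega_i}{u''}\\
&\le M\big(h_{K_s}(u')+\ip{\omega(s)}{u''},\ h_{L_t}(u')+\ip{\omega(t)}{u''}\big)\\
&\le M(h_K(u),h_L(u)).
\end{align*}
For general $u$, choose $\gamma\in G$ with $\gamma u''\in C$. By
\eqref{eq:chamber}, $\ip{y+z}{u}\le\ip{y+z}{\gamma u}$. Since $h_K$ and $h_L$ are
$G$-invariant, the same bound follows. Hence $y+z\in M(K,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
If $m=0$, this is Lemma~\ref{lem:plane}. Let $m\ge1$. Define $f(s)=|K_s|_d$ on
$\Omega_K$ and $g(t)=|L_t|_d$ on $\Omega_L$, and extend both by zero. These
functions are log-concave by the Brunn--Minkowski inequality.

Let $f_i(s_1,\dots,s_i)$ and $g_i(t_1,\dots,t_i)$ be their marginals on the first
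$i$ coordinates. Thus $f_m=f$, while $f_0=|K|/\kappa$ and $g_0=|L|/\kappa$. The
marginals are log-concave. They are positive exactly on the projections of
$\Omega_K$ and $\Omega_L$, which are open convex sets, and they are continuous
there.

Define the Knothe map $T:\Omega_K\to\Omega_L$, with $T_i=T_i(s_1,\dots,s_i)$,
recursively by
\[
\frac{\int_0^{T_i}g_i(T_1,\dots,T_{i-1},\tau)\,d\tau}{g_{i-1}(T_1,\dots,T_{i-1})}
=\frac{\int_0^{s_i}f_i(s_1,\dots,s_{i-1},\tau)\,d\tau}{f_{i-1}(s_1,\dots,s_{i-1})}.
\]
The map $T$ is Borel. For fixed $s_1,\dots,s_{i-1}$, the function $T_i$ is $C^1$ in
$s_i$, with
\[
r_i(s):=\partial_iT_i(s)=\frac{f_i(s)\,g_{i-1}(T(s))}{f_{i-1}(s)\,g_i(T(s))}>0,
\qquad 1\le i\le m.
\]
If $d=2$, let $r_{m+1}(s)$ and $r_{m+2}(s)$ be the roots in Lemma~\ref{lem:plane}
for the pair $K_s,L_{T(s)}$. They are Borel functions of $s$, and their product is
$g(T(s))/f(s)$. If $d=0$, this quotient equals one. In both cases the product
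telescopes:
\[
\prod_{i=1}^nr_i(s)=\frac{g_0}{f_0}=\frac{|L|}{|K|}.
\]
We regard $(r_1,\dots,r_n)$ as a random vector on $\Omega_K$ with the probability
density $f/f_0$. Its construction does not involve any mean.

Now fix a mean $M$ and put $F(z)=|M(K,L)_z|_d$. The $i$-th entry of $M(s,T(s))$
depends only on $s_1,\dots,s_i$, and so does $r_i$ for $i\le m$. We may therefore
apply Lemma~\ref{lem:change} successively in the variables $s_m,\dots,s_1$. This
gives
\[
\int_{(0,\infty)^m}F\ge\int_{\Omega_K}F\big(M(s,T(s))\big)\prod_{i=1}^mM(1,r_i(s))\,ds.
\]
By Lemmas~\ref{lem:slices} and~\ref{lem:plane},
\[
F\big(M(s,T(s))\big)\ge\big|M(K_s,L_{T(s)})\big|_d
\ge f(s)\prod_{i=m+1}^nM(1,r_i(s)).
\]
Combining the last two inequalities with \eqref{eq:Fubini} for $M(K,L)$, we obtain
\eqref{eq:boxes}.
\end{proof}

\section{Dual quermassintegrals}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By \eqref{eq:bounds}, each logarithm integrated over $\Theta$ below differs from a
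fixed multiple of $\log M_\theta(1,1)$ by a function bounded in $\theta$. Hence it
is integrable.

\emph{Case 1:} $q=n$. Apply Lemma~\ref{lem:Holder} to \eqref{eq:boxes}, and then
use \eqref{eq:scalar}, or its version with ``$\ge$'':
\[
\exp\int_\Theta\log|M_\theta(K,L)|\,d\pi\ge|K|\;\mathbb E\prod_{i=1}^nr_i^\lambda
=|K|^{1-\lambda}|L|^\lambda.
\]

\emph{Case 2:} $0<q<n$. For a convex body $A$ and $s>0$, define
\[
f_A(s)=\frac{q(n-q)}{n}\,|A\cap sB|\,s^{q-n-1}.
\]
This function is positive and continuous, and $\int_0^\infty f_A=\Vq(A)$ by
Fubini's theorem. Put $A_\theta=M_\theta(K,L)$. By monotonicity of $M_\theta$,
\[
M_\theta(K\cap sB,L\cap tB)\subset A_\theta\cap M_\theta(s,t)B.
\]
We apply Case 1 to the admissible bodies $K\cap sB$ and $L\cap tB$, and treat the
factor $s^{q-n-1}$ by the identity \eqref{eq:scalar}. This yields
\begin{equation}\label{eq:profile}
\exp\int_\Theta\log f_{A_\theta}\big(M_\theta(s,t)\big)\,d\pi
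\ge f_K(s)^{1-\lambda}f_L(t)^\lambda .
\end{equation}

Let $T:(0,\infty)\to(0,\infty)$ be the increasing $C^1$ bijection with
\[
f_L(T)\,T'=\frac{\Vq(L)}{\Vq(K)}\,f_K.
\]
By Lemma~\ref{lem:change},
\[
\Vq(A_\theta)\ge\int_0^\infty f_{A_\theta}\big(M_\theta(s,T(s))\big)\,
M_\theta(1,T'(s))\,ds.
\]
Now Lemma~\ref{lem:Holder}, \eqref{eq:profile} and \eqref{eq:scalar} give
\[
\exp\int_\Theta\log\Vq(A_\theta)\,d\pi
\ge\int_0^\infty f_K^{1-\lambda}\big(f_L(T)\,T'\big)^\lambda\,ds
=\Vq(K)^{1-\lambda}\Vq(L)^\lambda.\qedhere
\]
\end{proof}

\begin{remark}
The ball $B$ may be replaced in this proof by any admissible body $Q$. Thus
Theorem~\ref{thm:dual} also holds for the weights $\|x\|_Q^{q-n}$.
\end{remark}

\section{The inequalities of Dar and Gage}

For $a,b>0$ we have
\begin{equation}\label{eq:kernel}
\int_0^\infty\log\min\{a,tb\}\,\frac{dt}{(1+t)^2}=\log\frac{ab}{a+b}.
\end{equation}
Indeed, both sides have derivative $b/(a+b)$ with respect to $\log a$, and both
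equal $\log a+o(1)$ as $a\to0$.

The next proposition needs no symmetry.

\begin{proposition}\label{prop:Dar}
Let $q>0$, and let $K,L$ be convex bodies. If \eqref{eq:RS} holds and
$s\mapsto\log\Vq(K\cap e^sL)$ is concave on $\R$, then \eqref{eq:Dar} holds.
\end{proposition}

\begin{proof}
Write $v=\Vq^{1/q}$ and $\psi(s)=\log v(K\cap e^sL)$. Then $\psi(s)=\log v(K)$ for
large $s$, and $\psi(s)=s+\log v(L)$ for large $-s$. Hence $-\psi''$ is a compactly
supported probability measure. Let $\nu$ be its image under $s\mapsto e^{-s}$.
Integrating twice, we find
\begin{equation}\label{eq:nu}
\log\frac{v(K\cap tL)}{v(K)}=\int\log\min\{1,tr\}\,d\nu(r),\qquad
\log\frac{v(L)}{v(K)}=\int\log r\,d\nu(r).
\end{equation}
By \eqref{eq:kernel} and \eqref{eq:nu}, inequality \eqref{eq:RS} is equivalent to
\[
\log\frac{v(K+L)}{v(K)}\ge\int\log(1+r)\,d\nu(r).
\]
We have $1+r=\min\{1,r\}+\max\{1,r\}$, and geometric means are superadditive.
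Therefore
\[
\frac{v(K+L)}{v(K)}\ge\exp\int\log\min\{1,r\}\,d\nu+\exp\int\log\max\{1,r\}\,d\nu .
\]
By \eqref{eq:nu}, the first term on the right is $v(K\cap L)/v(K)$, and the product
of the two terms is $v(L)/v(K)$. This is \eqref{eq:Dar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We use Theorem~\ref{thm:dual} with $\lambda=\frac12$. For \eqref{eq:harmonic}, give
mass $\frac12$ to each of the means $a+b$ and $ab/(a+b)$. For \eqref{eq:RS}, give
mass $\frac12$ to $a+b$, and distribute the means $\min\{a,tb\}$ according to
$\frac12(1+t)^{-2}dt$. Condition \eqref{eq:scalar} then follows from
\eqref{eq:kernel}.

For \eqref{eq:Dar} we verify the concavity required in
Proposition~\ref{prop:Dar}. With $M=\sqrt{ab}$,
\begin{equation}\label{eq:B}
M(K\cap t_0L,K\cap t_1L)\subset K\cap\sqrt{t_0t_1}\,L.
\end{equation}
By Theorem~\ref{thm:dual} for this single mean, the continuous function
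$s\mapsto\log\Vq(K\cap e^sL)$ is midpoint concave, and hence concave.

It remains to check the stated equality cases. If $L=rK$, then
$M(K,L)=M(1,r)K$, and all three inequalities become scalar identities. If $K$ and
$L$ are centered coordinate boxes with half-edges $a_i$ and $b_i$, then $M(K,L)$ is
the box with half-edges $M(a_i,b_i)$. One inclusion follows by testing the
coordinate directions, and the other from \eqref{eq:super}. For $q=n$, equality in
\eqref{eq:RS} and \eqref{eq:harmonic} then holds coordinate by coordinate.
\end{proof}

For a positive $h\in C(\Sn)$, let $[h]=\{x:\ip xu\le h(u)\ \forall u\in\Sn\}$. We
recall the variational formula of \cite[Thm.~4.5]{HLYZ16}. If $\varphi$ is
continuous and $\log h_\varepsilon=\log h_K+\varepsilon\varphi+o(\varepsilon)$
uniformly on $\Sn$, then
\begin{equation}\label{eq:variation}
\left.\frac{d}{d\varepsilon}\right|_{\varepsilon=0}\Vq([h_\varepsilon])
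=q\int_{\Sn}\varphi\,d\Cq(K,\cdot).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Gage}]
Put $\varphi=h_K/h_L$. Apply \eqref{eq:harmonic} to $\varepsilon K$ and $L$, and
divide by $\varepsilon^q$:
\[
\Vq\big([h_L(1+\varepsilon\varphi)]\big)\,
\Vq\big([h_K(1+\varepsilon\varphi)^{-1}]\big)\ge\Vq(L)\Vq(K),
\qquad\varepsilon>0.
\]
Equality holds at $\varepsilon=0$. Taking the logarithmic derivative from the right
and using \eqref{eq:variation}, we obtain \eqref{eq:Gage-q}. For $q=n$ we have
$d\widetilde C_n(K,\cdot)=\frac1nh_K\,dS_K$, which gives \eqref{eq:Gage}.
\end{proof}

\begin{corollary}\label{cor:flow}
Let $K,L$ be admissible bodies of class $C^2_+$. Then
\begin{equation}\label{eq:curvature}
\int_{\Sn}h_L\frac{dS_L}{dS_K}\,dS_L\ge\frac{|L|}{|K|}\int_{\Sn}h_K\,dS_L.
\end{equation}
Consequently, if $K_t$ is a smooth admissible solution of the anisotropic Gauss
curvature flow $\partial_th_{K_t}=-h_L\,dS_L/dS_{K_t}$, then the ratio
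$\big(\int h_{K_t}\,dS_L\big)^n/|K_t|$ is nonincreasing.
\end{corollary}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\left(\int_{\Sn}h_K\,dS_L\right)^2\le\int_{\Sn}\frac{h_K^2}{h_L}\,dS_K
\int_{\Sn}h_L\frac{dS_L}{dS_K}\,dS_L.
\]
Together with \eqref{eq:Gage}, this proves \eqref{eq:curvature}. Along the flow,
$\frac d{dt}\log|K_t|=-n|L|/|K_t|$, while \eqref{eq:curvature} gives
$\frac d{dt}\log\int h_{K_t}\,dS_L\le-|L|/|K_t|$.
\end{proof}

For $L=B$, \eqref{eq:curvature} reads
\[
\int_{\partial K}\mathcal K^2\,d\mathcal H^{n-1}\ge\frac{|B|}{|K|}\int_{\Sn}h_K,
\]
where $\mathcal K$ is the Gauss curvature. For $n=2$ this is the isoperimetric
inequality of \cite{Gag83}.

\section{Relation to the log-Brunn--Minkowski inequality}

\begin{remark}\label{rem:AH}
Inequality \eqref{eq:harmonic}, for all admissible pairs, implies the
$L_0$-Brunn--Minkowski inequality at the midpoint. To see this, set $a_0=h_K$,
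$b_0=h_L$ and
\[
a_{j+1}=\frac{a_j+b_j}2,\qquad b_{j+1}=\frac{2a_jb_j}{a_j+b_j}.
\]
Then $[a_{j+1}]\supset\frac12([a_j]+[b_j])$ and
$[b_{j+1}]\supset2([a_j]+_{-1}[b_j])$. Hence $\Vq([a_j])\Vq([b_j])$ is
nondecreasing in $j$. Both sequences converge uniformly to $\sqrt{h_Kh_L}$, and the
claim follows.

This also shows that the range $q\le n$ in \eqref{eq:harmonic} is optimal. For the
box with half-edges $e^{t_i}$,
\[
\log\Vq=\log\frac qn+\sum_it_i
+\log\int_{[-1,1]^n}\Big(\sum_ie^{2t_i}x_i^2\Big)^{\frac{q-n}2}dx.
\]
For $q>n$ this function of $t$ is convex and not affine, so the
$L_0$-Brunn--Minkowski inequality fails.
\end{remark}

\begin{remark}\label{rem:formal}
The converse implication is not formal. On $(0,\infty)^4$, the function
$\Phi(h)=\min\{h_1h_2,h_3h_4\}$ is monotone and homogeneous, and $\log\Phi$ is
concave in the variables $\log h_i$. These are the properties that the
log-Brunn--Minkowski inequality provides for the volume of a Wulff shape. However,
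for $k=(1,1,2,\frac12)$ and $l=(1,1,\frac12,2)$,
\[
\Phi(k+l)\,\Phi\Big(\frac{kl}{k+l}\Big)=\frac{16}{25}<1=\Phi(k)\Phi(l).
\]
\end{remark}

\begin{remark}
Some condition on the position of the origin is necessary. For
$K=[-1,2]\times[-1,1]^{n-1}$ and $L=-K$, one has
$|K+L|\,|K+_{-1}L|=\frac89|K|\,|L|$.
\end{remark}

We end with the case that we have not settled. Let $K,L\subset\R^n$ be arbitrary
origin-symmetric convex bodies. The theorem of \cite{OAI26} states that
$|[h_K^{1-\lambda}h_L^\lambda]|\ge|K|^{1-\lambda}|L|^\lambda$ for all such pairs. By
\eqref{eq:B}, it follows that $s\mapsto\log|K\cap e^sL|$ is concave. Hence, by
Proposition~\ref{prop:Dar}, Dar's conjecture for origin-symmetric bodies would
follow from the single inequality
\[
\log|K+L|+\int_0^\infty\log|K\cap tL|\,\frac{dt}{(1+t)^2}\ge\log|K|+\log|L|.
\]
We do not know whether this holds without reflection symmetries when $n\ge3$.

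\end{document}
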